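\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\co}{\colon\thinspace}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}

\begin{document}

\title[Commensurability of mutant link complements]{Conway spheres, meridians, and commensurability of mutant link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

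\begin{abstract}
We classify, up to isometry and up to commensurability, the complements of all links obtained from the Chesebro--DeBlois links $L_n$ by sequences of Conway mutations. Two nonisometric ones are commensurable exactly when they come from the same $L_n$ and both have integral traces. One with a nonintegral trace has no hidden symmetries and is the minimal orientable orbifold in its commensurability class. This confirms a prediction of Chesebro and DeBlois. It also gives the exact number of commensurability classes among the mutants of $L_n$, which was known to be at least $n/2$ and turns out to be asymptotic to $16^n/2$.
\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$-manifolds are called \emph{commensurable} when some finite cover of one is isometric to a finite cover of the other. The relation is hard to decide for complements of mutant links, since mutation changes neither the volume \cite{Ru}, the invariant trace field \cite{NR}, nor the Bloch invariant \cite{Ne}. Chesebro and DeBlois \cite{CD} found links $L_n$ for which some mutations preserve the commensurability class and others change it. We determine all the mutants of these links and decide exactly which are commensurable.

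For $n\geq 1$, the two-component link $L_n$ consists of a tangle $S\subset B^3$, followed by $n$ copies of a tangle $T\subset S^2\times I$ and then the mirror image of $S$. These are separated by spheres $S^{(0)},\dots,S^{(n)}$, each meeting $L_n$ in points numbered $1$ to $4$. For $I\in\{0,1,2\}^{n+1}$, let $M_I$ be the complement of the link obtained by mutating along $S^{(i)}$ by the identity, $\mu=(13)(24)$, or $\nu=(12)(34)$, according as the $i$th entry of $I$ is $0$, $1$ or $2$. The main results of \cite{CD} on commensurability are as follows.
\begin{itemize}
\item The manifolds $M_n=S^3-L_n$ are hyperbolic and pairwise incommensurable. They have \emph{integral traces}: all traces in their Kleinian groups are algebraic integers.
\item For $I\in\{0,1\}^{n+1}$, $M_I$ is commensurable with $M_n$.
\item For nonzero $I\in\{0,2\}^{n+1}$, $M_I$ has a nonintegral trace. Cusp parameters separate the $M_I$ with $I\in\{0,2\}^{n+1}$ into at least $n/2$ commensurability classes, but fail to separate the members of a certain subfamily of size $n$.
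\end{itemize}
In \cite[\S 7]{CD} it is predicted that the $M_I$ with $I\in\{0,2\}^{n+1}$ are commensurable only when they are isometric. We prove this as part of a result that restricts neither the mutations nor the spheres. A \emph{Conway sphere} for a link is a sphere meeting it transversely in four points. A \emph{mutant} of $L$ is any link reached from $L$ by a finite, possibly empty, sequence of mutations along Conway spheres. Links are regarded up to homeomorphism of $S^3$.

\begin{thm}\label{main}
Let $M$ and $M'$ be complements of mutants of $L_n$ and $L_{n'}$, respectively. They are commensurable if and only if either they are isometric, or $n=n'$ and both have integral traces. If $M$ has a nonintegral trace then it has no hidden symmetries, and it is covered by every orientable hyperbolic $3$-orbifold commensurable with it.
\end{thm}

Here $\HH/\Gamma$ has \emph{hidden symmetries} if the commensurator of $\Gamma$ in $\mathrm{Isom}(\HH)$ is larger than its normalizer.

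To make Theorem \ref{main} explicit we list the mutants. The tangle $T$ is the double of a tangle $T_0$, so each copy of $T$ is bisected by a further Conway sphere. This gives $2n+1$ spheres $\Sigma_0,\dots,\Sigma_{2n}$ in all, with $\Sigma_{2i}=S^{(i)}$. Their points of intersection with $L_n$ are numbered in Section \ref{sec:assembly}. Let $V=\{1,\mu,\nu,\mu\nu\}$. For a \emph{word} $w=(g_0,\dots,g_{2n})\in V^{2n+1}$, let $L(w)$ be the result of mutating $L_n$ by $g_j$ along $\Sigma_j$ for each $j$, and let $M(w)=S^3-L(w)$. We call $w$ \emph{pure} if all its letters lie in $\{1,\mu\}$, and \emph{mixed} otherwise.

\begin{thm}\label{list}
For each $n\geq1$:
\begin{enumerate}
\item The mutants of $L_n$ are exactly the links $L(w)$, $w\in V^{2n+1}$.
\item $M(w)$ and $M(w')$ are isometric if and only if $w$ can be changed to $w'$ by the following moves: multiplying the first letter by $\mu$, multiplying the last letter by $\mu$, and reversing the word.
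\item $M(w)$ has integral traces if and only if $w$ is pure. This is also equivalent to $M(w)$ having hidden symmetries.
\end{enumerate}
\end{thm}

\begin{thm}\label{count}
For each $n\geq 1$:
\begin{enumerate}
\item For $I,J\in\{0,2\}^{n+1}$, $M_I$ and $M_J$ are commensurable if and only if $J$ is $I$ or its reverse. These manifolds thus form exactly $2^n+2^{\lfloor n/2\rfloor}$ commensurability classes.
\item The complements of all mutants of $L_n$ form exactly $2^{4n-1}+2^{2n}$ isometry classes and $2^{4n-1}+3\cdot 2^{2n-2}-2^{n-1}+1$ commensurability classes.
\item Among these complements are at least $4^{n-1}\binom{2n}{n}$ pairwise incommensurable ones whose cusp parameters are all $\mathrm{PGL}_2(\Q)$-equivalent to those of $M_n$. At least one sixth of them have the same pair of cusp tori, up to similarity.
\end{enumerate}
\end{thm}

\noindent\textit{Remarks.}\ \
1.~The subfamily left undecided in \cite[Theorem 3(3)]{CD} consists of the $M_I$ for which $I$ has two adjacent entries $2$ and all others $0$. By Theorem \ref{count}(1) it meets exactly $\lceil n/2\rceil$ commensurability classes.\smallskip\\
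2.~By Schwartz's theorem \cite{Sch}, Theorem \ref{main} also classifies the groups of the mutants up to quasi-isometry.\smallskip\\
3.~The case $n=0$ is different: the double of $S$ and its mutant considered in \cite[Theorem 5]{CD0} both have arithmetic complements, commensurable with $\HH/\PSL(\Z[i])$.\medskip

The hidden symmetries of $M_n$ were studied further in \cite{CDh}. Millichap \cite{Mi} and Futer--Millichap \cite{FM} have constructed incommensurable mutant knots, each having the only knot complement in its commensurability class. Millichap's families grow faster with volume than ours. The point here is instead a complete answer for a mutation class in which both commensurable and incommensurable pairs abound.

Commensurators of cusped manifolds are often found from canonical tilings, as in \cite{GHH}, \cite[\S 6]{CD} and \cite{MW}. For mixed words the natural polyhedra of $M(w)$ do not meet face to face, and we proceed differently. Following Gromov--Piatetski-Shapiro \cite{GPS}, Raimbault \cite{Ra} and Gelander--Levit \cite{GL}, we show that pieces defined over different fields cannot overlap in a common cover. The version of this principle in \cite{GL} excludes three-dimensional pieces with noncompact boundary, which is our situation. An irrationality property of the cusps lets us recover it. From the position of the $S$-pieces we then read off the meridians of the link, and these generate its group. Generation by meridians is a familiar tool in the study of commensurable knot complements; see for instance \cite{RW}.

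Sections \ref{sec:pieces} and \ref{sec:assembly} describe the geometry of $M(w)$. In Section \ref{sec:conway} we show that the $\Sigma_j$ are the only essential Conway spheres of $L(w)$. Section \ref{sec:covers} analyzes common covers, and Section \ref{sec:isom} gives the isometry classification. Pure words are treated in Section \ref{sec:pure} and mixed words in Section \ref{sec:mixed}, where the proofs are completed. Numbered references to \cite{CD} are to its arXiv version.

\section{The two pieces}\label{sec:pieces}

We use the upper half-space model of $\HH$, and write $\calh$ for the plane over $\mathbb{R}\cup\{\infty\}$. All gluings take place along the four-punctured sphere $F=\calh/\Lambda$, where $\Lambda<\PSL(\Z)$ is the group of \cite[Lemma 2.4]{CD}. The cusps of $F$ are numbered $1$ to $4$, with $0$ lying over cusp $1$ and $\infty$ over cusp $2$.

The Farey tessellation projects to a triangulation $\Delta$ of $F$ with four triangles. It has an edge $e_{12}$ from $1$ to $2$, an edge $e_{34}$ from $3$ to $4$, two edges from $2$ to $4$, and a loop at each of $2$ and $4$ \cite[proof of Prop.~7.2]{CD}. So cusps $1$ and $3$ have valence one, and cusps $2$ and $4$ have valence five. The loops bound once-punctured monogons containing $e_{12}$ and $e_{34}$, respectively.

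By \cite[Prop.~5.2 and Lemma 5.5]{CD}, the matrices
\[ \sfm_1=\begin{pmatrix}-3&5\\-2&3\end{pmatrix}\qquad\text{and}\qquad
\sfm_2=\begin{pmatrix}0&\sqrt5\\-1/\sqrt5&0\end{pmatrix} \]
normalize $\Lambda$ and induce isometries of $F$ that realize $\mu$ and $\nu$. We thus regard $V$ as a Klein four-group of orientation-preserving isometries of $F$. Its nontrivial elements represent the three mutations of $F$.

\begin{lemma}\label{edges}
The isometry $\mu$ preserves $\Delta$, and every element of $V$ preserves $e_{12}\cup e_{34}$.
\end{lemma}

\begin{proof}
Since $\sfm_1\in\PSL(\Z)$, $\mu$ preserves $\Delta$, and so it exchanges $e_{12}$ and $e_{34}$. Since $\sfm_2$ preserves the geodesic from $0$ to $\infty$, $\nu$ preserves $e_{12}$. As $\nu$ commutes with $\mu$, it also preserves $e_{34}$.
\end{proof}

Let $M_S=B^3-S$ and $M_{T_0}=(S^2\times I)-T_0$. The next statement collects what we need from Corollaries 2.2 and 2.3, Lemma 2.4 and the remarks after it, Propositions 2.7 and 2.8, and Lemmas 4.13 and 4.14 of \cite{CD}.

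\begin{prop}[Chesebro--DeBlois]\label{facts}
The manifolds $M_S$ and $M_{T_0}$ have hyperbolic structures with totally geodesic boundary, with the following properties.
\begin{enumerate}
\item Let $\omega=(1+i)/2$. Then $M_S$ is obtained from the regular ideal octahedron $\calp_1$ with vertices $0,1,i,1+i,\omega,\infty$ by the face pairings
\[ \sfs\co(0,1,\omega)\mapsto(0,\infty,i),\qquad \sft\co(1+i,i,\omega)\mapsto(\infty,1,1+i), \]
and $M_{T_0}$ is obtained from the right-angled ideal cuboctahedron $\calp_2$ by pairing its square faces. Paired faces are called \emph{internal}. The others, called \emph{external}, triangulate the boundary. Both polyhedra have $(0,1,\infty)$ as an external face.
\item $M_S$ and $M_{T_0}$ are the convex cores of groups $\Gamma_S<\PSL(\Z[i])$ and $\Gamma_{T_0}<\PSL(\Z[i\sqrt2])$. These contain matrices with upper right entry $2-i$ and $1-2i\sqrt2$, respectively.
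\item For each group, $\calh$ is a boundary plane of the convex hull of the limit set, with stabilizer $\Lambda$. The induced isometries $\iota\co F\to\partial M_S$ and $\iota_-\co F\to\partial_-M_{T_0}$ take $\Delta$ to the triangulation by external faces. An isometric involution $\kappa$ of $M_{T_0}$ exchanges $\partial_-M_{T_0}$ with the other boundary component $\partial_+M_{T_0}$.
\item A family of horospheres at the vertices, invariant under the symmetries of the polyhedron, meets $\calp_1$ in squares. Such a family meets $\calp_2$ in rectangles whose sides in internal faces are $\sqrt2$ times as long as those in external faces. These fit together into annular cusp cross sections, each made of either one rectangle or five. We call such a cusp \emph{short} or \emph{long}, respectively.
\item $M_S$ has one long cusp and one short cusp, the latter at the vertex $0$. $M_{T_0}$ has two long cusps and two short cusps, the latter at the vertices $0$ and $1-i\sqrt2/2$. Each cusp of $M_{T_0}$ runs from $\partial_-M_{T_0}$ to $\partial_+M_{T_0}$.
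\end{enumerate}
\end{prop}

By (5), the two triangles at any vertex of $\calp_2$ lie in different components of $\partial M_{T_0}$. We also note that an isometric copy of $\calp_1$ or $\calp_2$ in $\HH$ is determined by one of its faces and the side of that face on which it lies. This is because the symmetry group of each polyhedron is transitive on faces of a given shape and induces every symmetry of a face.

\begin{lemma}\label{piece isometries}
The only isometries of $M_{T_0}$ are $1$ and $\kappa$. The only isometries of $M_S$ are $1$ and an involution $\rho$ with $\rho\iota=\iota\mu$. All of these preserve the triangulation of the boundary.
\end{lemma}

\begin{proof}
Let $\phi$ be an isometry of either manifold. Short and long cusps have different moduli, so $\phi$ preserves each type. Expand the symmetric horospheres until they are mutually tangent in each external face. They then meet the boundary in horocycles of length $1$ at the ends of short cusps and length $5$ at the ends of long ones. Hence $\phi$ preserves this collection of horocycles. The edges of the triangulation are the geodesics normal to the horocycles at their points of tangency, so $\phi$ preserves the triangulation. By the observation above, $\phi$ is therefore induced by a symmetry of the polyhedron that preserves the set of external faces and the set of vertices at short cusps.

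For $M_{T_0}$ we may compose with $\kappa$ and assume that $\phi$ preserves each boundary component. Put $u=1-i\sqrt2/2$. In $\calp_2$ the neighbors of $0$ are $1$, $\infty$, $-i\sqrt2/2$ and $(1-i\sqrt2)/3$. Those of $u$ are $1$, $1-i\sqrt2$, $(2-i\sqrt2)/3$ and $(2-2i\sqrt2)/3$. The symmetry preserves $\{0,u\}$, so it fixes their only common neighbor $1$. It preserves each of the two triangles at $1$, in particular $(0,1,\infty)$. So it fixes $0$, $1$ and $\infty$, and is the identity.

For $M_S$ the symmetry fixes $0$, and hence $1+i$. There are four candidates: the identity, the rotation $\rho=(1\ i)(\omega\ \infty)$, the reflection $\sigma=(1\ \omega)(i\ \infty)$, and $\rho\sigma$. From Proposition \ref{facts}(1), $\rho$ conjugates $\sfs$ and $\sft$ to their inverses, so it descends to $M_S$. On the other hand, $\sigma$ exchanges the faces paired by $\sft$, but $\sigma\sft\sigma(1+i)=i$ and $\sft^{-1}(1+i)=\omega$. So neither $\sigma$ nor $\rho\sigma$ descends. Finally, an orientation-preserving isometry of $(F,\Delta)$ is determined by the image of the valence-one cusp $1$, which must be $1$ or $3$. Thus $\iota^{-1}\rho\iota=\mu$.
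\end{proof}

\section{Assembly}\label{sec:assembly}

For $M_{T_0}$ put $\iota_+=\kappa\iota_-$, and for $M_S$ put $\iota_+=\iota_-=\iota$. By Lemma \ref{piece isometries}, each of these maps takes $\Delta$ to the triangulation by external faces. So each takes cusps $1$ and $3$ to ends of short cusps, and $2$ and $4$ to ends of long ones.

\begin{dfn}
Let $n\geq1$ and $w=(g_0,\dots,g_{2n})\in V^{2n+1}$. Take copies $X_0$ and $X_{2n+1}$ of $M_S$ and copies $X_1,\dots,X_{2n}$ of $M_{T_0}$. Form $M(w)$ from these \emph{pieces} by identifying $\iota_+(x)\in X_j$ with $\iota_-(g_jx)\in X_{j+1}$, for $x\in F$ and $0\leq j\leq 2n$. Let $F_j=X_j\cap X_{j+1}$, with its cusps numbered using $\iota_+$.
\end{dfn}

This is a complete hyperbolic manifold of finite volume in which each $F_j$ is totally geodesic. For the trivial word, consecutive copies of $M_{T_0}$ are mirror images across their common boundary. We then recover the model of $M_n$ in \cite[Prop.~3.10]{CD}, with $F_j=\Sigma_j-L_n$. Changing the $j$th letter of a word amounts to mutating along $\Sigma_j$. Hence $M(w)=S^3-L(w)$, as in the introduction, and each $\Sigma_j$ is a Conway sphere for $L(w)$.

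Define \emph{parities} $\epsilon_0,\dots,\epsilon_{2n+1}\in\Z/2\Z$ by $\epsilon_0=0$ and the rule that $\epsilon_{j+1}=\epsilon_j$ if and only if $g_j\in\{1,\mu\}$. They all vanish exactly when $w$ is pure.

\begin{lemma}\label{cusps}
$M(w)$ has two cusps. A cross section of either one is a cyclic chain of annuli lying in
\[ X_0,\ X_1,\ \dots,\ X_{2n},\ X_{2n+1},\ X_{2n},\ \dots,\ X_1. \]
For one cusp the annuli in $X_j$ are short when $\epsilon_j=0$ and long when $\epsilon_j=1$. For the other the reverse holds.

Scale a cross section so that its meridian has length one. Put $\lambda_j=1$ if its annuli in $X_j$ are short and $\lambda_j=1/5$ if they are long. Then these annuli have height $\lambda_j$ for $j\in\{0,2n+1\}$ and $\sqrt2\lambda_j$ otherwise, and the cross section is $\C/\langle 1,\tau+ih\rangle$, where
\begin{equation}\label{height}
\tau\in\tfrac15\Z\qquad\text{and}\qquad h=\lambda_0+\lambda_{2n+1}+2\sqrt2\sum_{j=1}^{2n}\lambda_j.
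\end{equation}
\end{lemma}

This extends \cite[Prop.~7.3]{CD}, and the proof is similar.

\begin{proof}
The elements $1$ and $\mu$ preserve each of $\{1,3\}$ and $\{2,4\}$, while $\nu$ and $\mu\nu$ exchange them. Following the two ends of a cusp of $X_0$ through the successive pieces gives the first paragraph. The heights, and hence $h$, come from Proposition \ref{facts}(4).

Each circle in which the cross section meets some $F_j$ contains exactly one point of $e_{12}\cup e_{34}$. By Lemma \ref{edges}, this point is the same whichever side we use to identify $F_j$ with $F$. It is thus a corner of rectangles on both sides. All rectangles have width $1$ or $1/5$, so the marked points on consecutive circles are offset by an element of $\frac15\Z$. The sum of the offsets is $\tau$, modulo $\Z$.
\end{proof}

By a \emph{group for $w$} we mean a lattice $\Gamma<\PSL(\C)$ together with an isometry $\HH/\Gamma\to M(w)$, with no condition on orientations. Its \emph{walls} are the components of the preimage of $\bigcup F_j$. They form a locally finite family of disjoint planes. The closures of the complementary regions are convex, and we call them \emph{chambers}. An \emph{$S$-chamber} covers $X_0$ or $X_{2n+1}$, and a \emph{$T$-chamber} covers one of the other pieces. The stabilizer of a chamber in $\Gamma$ is conjugate in $\mathrm{Isom}(\HH)$ to $\Gamma_S$ or $\Gamma_{T_0}$, accordingly.

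The \emph{meridians} of $\Gamma$ are the elements that represent meridians of $L(w)$. There is one inverse pair of them at each parabolic fixed point. If such a point is placed at $\infty$, a sufficiently high horoball meets only vertical walls. These are parallel to the direction of the meridian and cut the horoball into \emph{slabs}. Each chamber with $\infty$ as an ideal point contains exactly one slab. Up to a common factor, the Euclidean thicknesses of the slabs are the heights in Lemma \ref{cusps}.

\section{Conway spheres}\label{sec:conway}

A Conway sphere $\Sigma$ for $L$ is \emph{essential} if $\Sigma-L$ is incompressible in $S^3-L$. The others can be ignored, by the following standard lemma. A proof is given in Appendix \ref{appendix}.

\begin{lemma}\label{inessential}
Mutating a hyperbolic link along an inessential Conway sphere does not change the link.
\end{lemma}

\begin{prop}\label{spheres}
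Every essential Conway sphere for $L(w)$ is isotopic, through Conway spheres, to one of $\Sigma_0,\dots,\Sigma_{2n}$.
\end{prop}

Together these show that $\{L(w)\,|\,w\in V^{2n+1}\}$ is closed under mutation, which is Theorem \ref{list}(1). The proof of the proposition is a normal surface count of the kind used in \cite{La} and \cite{FG}. It relies on the following result of Waldhausen \cite[\S 5]{Wa}.

\begin{fact}
Let $X$ be a compact, orientable, irreducible $3$-manifold and $G\subset\partial X$ a connected $\pi_1$-injective subsurface. Let $D\subset X$ be a connected, two-sided, incompressible, properly embedded surface with nonempty boundary in the interior of $G$. If $D$ is homotopic into $G$ rel $\partial D$, then it is parallel to a subsurface of $G$.
\end{fact}

\begin{proof}[Proof of Proposition \ref{spheres}]
Let $E$ be the link exterior obtained by removing small cusp neighborhoods from $M(w)$. In this proof all pieces, surfaces and polyhedra are truncated accordingly. Let $\calf=\bigcup F_j$, and let $\Sigma\subset E$ be an incompressible four-holed sphere bounded by meridians.

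Isotope $\Sigma$ to be transverse to $\calf$, with $\partial\Sigma$ a union of Euclidean geodesics disjoint from $\partial\calf$. Subject to this, minimize the number of circles in $\Sigma\cap\calf$. By the usual innermost disk argument, each circle is essential in both surfaces. So each component of $\Sigma$ cut along $\calf$ is $\pi_1$-injective.

\begin{claim}\label{two walls}
Let $D$ be a component of $\Sigma$ cut along $\calf$ that has a boundary circle in $\calf$. If $D$ is an annulus or lies in a copy of $M_{T_0}$, then each component $\widetilde D$ of its preimage in $\HH$ meets more than one wall.
\end{claim}

Suppose that $\widetilde D$ meets only the wall $\calk$, lying over $F_j$. Then the stabilizer of $\widetilde D$ preserves $\calk$. Each boundary line of $\widetilde D$ not in $\calk$ lies in a horosphere, and is invariant under a parabolic element of this stabilizer. The horosphere is therefore centered on $\partial_\infty\calk$, and the line lies in a horospherical strip adjacent to $\calk$.

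In the boundary of the piece containing $D$, enlarge $F_j$ by collars in the adjacent cusp annuli so as to include the images of these lines. The collars are disjoint. Indeed, for an annulus at most one is needed, and in $M_{T_0}$ distinct boundary circles of $F_j$ adjoin distinct cusp annuli. The result is a $\pi_1$-injective four-holed sphere $G$, and $\partial\widetilde D$ lies in a single component of its preimage. Hence $D$ is homotopic into $G$ rel $\partial D$, and by the Fact it is parallel into $G$. Pushing the region of parallelism across $F_j$ reduces $\Sigma\cap\calf$. This contradiction proves the claim.
\smallskip

No circle of $\Sigma\cap\calf$ is peripheral in $\Sigma$, since an outermost one would cut off an annulus violating Claim \ref{two walls}. Each circle thus bounds a disk meeting $L(w)$ twice, so it has even linking number with $L(w)$. It is therefore not peripheral in $\calf$ either, and represents a loxodromic element. Such an element preserves at most one wall, because an invariant plane contains its axis. By Claim \ref{two walls}, no two adjacent circles bound an annulus in $\Sigma$. Disjoint nonperipheral essential curves in a four-holed sphere are parallel, so $\Sigma\cap\calf$ has at most one component. Every $F_j$ adjoins a copy of $M_{T_0}$, so there are two cases.
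\begin{enumerate}
\item[(a)] $\Sigma\cap\calf$ is a circle $\gamma\subset F_j$. Together with two meridians it bounds a pair of pants $D\subset\Sigma$ in a copy $X$ of $M_{T_0}$.
\item[(b)] $\Sigma$ lies in a single piece $X$. In this case put $D=\Sigma$.
\end{enumerate}

Let $Q\subset X$ be the image of the internal faces. It is a union of disjoint disks that cuts $X$ into its truncated polyhedron. In case (a), isotope $\Sigma$, preserving $\calf$, so that $\gamma$ meets the edges of the triangulation of $\partial X$ minimally. In both cases make $D$ transverse to $Q$ and remove circles of $D\cap Q$, by an isotopy rel $\partial D$.

The components of $D$ cut along $Q$ are $\pi_1$-injective in $X$ and lie in a ball, so they are disks. The boundary of such a disk consists alternately of $r$ arcs in internal faces and $r$ arcs of $\partial D$, for some $r\geq1$. Each arc of the second kind crosses a cusp rectangle or an external face, and joins two different internal faces. Thus $r\geq2$. In particular every arc of $D\cap Q$ is essential in $D$, since an outermost inessential one would cut off a disk with $r=1$.

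\begin{claim}\label{no bigons}
Each of these disks has $r\geq3$.
\end{claim}

Suppose that $r=2$, and let $\alpha$ be a side of the disk in an internal face. The two arcs of $\partial D$ join the same pair of internal faces. These faces share exactly one ideal vertex $v$. Each of the two arcs lies in the rectangle at $v$ or, in case (a), in the unique triangle at $v$ that belongs to $F_j$.

Suppose that both lie in the rectangle. A geodesic meridian crosses the rectangle at most once, so $\alpha$ joins different components of $\partial\Sigma$. But $\alpha$ is homotopic into $\partial E$ rel endpoints. The two boundary circles, connected along $\alpha$, then give noncommuting elements of $\pi_1\Sigma$ that commute in $\pi_1E$. This is impossible.

So one arc lies in the triangle, and $\alpha$ has an endpoint on $\gamma$. Lift the polyhedron to $\HH$. Let $\calk$ be the wall containing the triangle, and $\widetilde D$ the lift of $D$ containing the disk. If the other endpoint of $\alpha$ is also on $\gamma$, then $D$ deformation retracts to $\gamma\cup\alpha$, and $\alpha$ is homotopic into $F_j$ rel endpoints. Otherwise $D$ deformation retracts to the union of $\gamma$, $\alpha$ and a meridian, and the corresponding meridian at $v\in\partial_\infty\calk$ preserves $\calk$. Either way the stabilizer of $\widetilde D$ preserves $\calk$. It acts transitively on the lifts of $\gamma$ in $\widetilde D$, so $\widetilde D$ meets no other wall. This contradicts Claim \ref{two walls}, and proves Claim \ref{no bigons}.
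\smallskip

Let $p=|\partial D\cap Q|$ and let $f$ be the number of disks. The values of $r$ sum to $p$, so $1\leq f\leq p/3$. Since $\chi(D)=f-p/2$, we obtain
\begin{equation}\label{euler}
2|\chi(D)|<p\leq 6|\chi(D)|,
\end{equation}
with equality only if every disk has $r=3$. A meridian contributes $1$ to $p$ if it lies in a short cusp, and $5$ if it lies in a long one.

In case (a) we have $p\leq6$. Since $\gamma$ meets $Q$, both meridians lie in short cusps. Capping them off gives a disk that cuts a ball from $S^2\times I$, and this ball contains two endpoints of $T_0$. The strings starting there run to the other boundary sphere, so they are the two strings that meet the disk. Both are therefore short. Identifying $F_j$ with $F$ from the side of $X$, we conclude that $\gamma$ separates $\{1,3\}$ from $\{2,4\}$. So it crosses $e_{12}$ and $e_{34}$. Being nonperipheral, it lies in neither monogon, so it also crosses each of the two loops at least twice. This gives $p\geq 8$, a contradiction.

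In case (b) we have $4<p\leq12$. A sphere in $B^3$ or $S^2\times I$ meets all strings of the tangle with the same parity. Hence an even number of the four meridians lie in long cusps, and $p\in\{4,12,20\}$. So $p=12$, and there are four disks, each with $r=3$.

Each disk meets three internal faces, any two of which share a vertex. In both $\calp_1$ and $\calp_2$, three such faces surround an external face whose vertices are the shared ones. The disk is therefore parallel to that external face. Disks that are adjacent in $\Sigma$ are parallel to faces that are adjacent in $\partial X$, along the corresponding edges. So all four faces of some component of $\partial X$ occur, each exactly once. The four prisms between the disks and these faces fit together into a product region between $\Sigma$ and some $F_j$.
\end{proof}

\section{Common covers}\label{sec:covers}

Throughout this section, $\Gamma$ and $\Gamma'$ are groups for words $w$ and $w'$, possibly of different lengths, and $\Gamma_0=\Gamma\cap\Gamma'$ has finite index in both. The three groups have the same parabolic fixed points. We begin with a variant of the calculation in \cite[Lemma 4.18]{CD}.

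\begin{lemma}\label{parallel}
At each parabolic fixed point, the meridians of $\Gamma$ and $\Gamma'$ translate in parallel directions.
\end{lemma}

\begin{proof}
Place the point at $\infty$, so that the meridians translate by $1$ and $z$, respectively. The two translation lattices have the same rational span. By Lemma \ref{cusps}, this says that
\[ \Q+\Q\,ih=z(\Q+\Q\,ih'), \]
where $h=a+b\sqrt2$ and $h'=a'+b'\sqrt2$ for positive rational numbers $a,b,a',b'$. Write $z=x+iyh$ with $x,y\in\Q$. The real part of $z\cdot ih'$ is $-yhh'$, and it must be rational. But $hh'$ is irrational, since $ab'+a'b>0$. So $y=0$.
\end{proof}

\begin{prop}\label{chambers}
$\Gamma$ and $\Gamma'$ have the same $S$-chambers.
\end{prop}

\begin{proof}
Let $C$ be an $S$-chamber of $\Gamma$ and $C'$ a $T$-chamber of $\Gamma'$. Suppose that the convex set $K=C\cap C'$ has nonempty interior. Let $\Theta$ be the subgroup of $\Gamma_0$ preserving both $C$ and $C'$. Its traces lie in $\Z[i]\cap\Z[i\sqrt2]=\Z$.

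A point of $K$ lies on at most one wall of each group. Near that point, $K$ is thus an intersection of at most two half-spaces, so the point is interior to a geodesic segment in $K$. It follows that, in the Klein model, all extreme points of the closure of $K$ are ideal. Hence $K$ is the convex hull of its ideal boundary $\partial_\infty K$. As $K$ has interior, $\partial_\infty K$ is not contained in a circle.

We next show that each $\xi\in\partial_\infty K$ is a limit point of $\Theta$. Suppose first that $\xi$ is a parabolic fixed point. Some nontrivial power of the meridian of $\Gamma$ at $\xi$ lies in $\Gamma_0$. By Lemma \ref{parallel} it preserves the slabs of both $C$ and $C'$ at $\xi$, so it lies in $\Theta$.

If $\xi$ is not a parabolic fixed point, take a ray in $K$ ending at $\xi$. Its projection to $\HH/\Gamma_0$ returns to some compact set at arbitrarily late times. So there are points $x_k\to\xi$ in $K$, elements $\gamma_k\in\Gamma_0$, and a compact set $B\subset\HH$ with $\gamma_kx_k\in B$ for all $k$. Only finitely many chambers of either group meet $B$. After passing to a subsequence, $\gamma_kC$ and $\gamma_kC'$ are therefore independent of $k$. Then $\gamma_k^{-1}\gamma_1\in\Theta$, and $\gamma_k^{-1}\gamma_1x_1$ lies within $\operatorname{diam}B$ of $x_k$. These points converge to $\xi$, as required.

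The limit set of $\Theta$ is thus not contained in a circle. But a nonelementary Kleinian group with real traces is conjugate into $\PSL(\mathbb{R})$ \cite[Cor.~3.2.5]{MR}. This contradiction shows that $K$ has empty interior.

Consequently each $S$-chamber of $\Gamma$ lies in the union of the $S$-chambers of $\Gamma'$. By symmetry the two unions are equal. Distinct $S$-chambers of one group are disjoint, so they are the components of this union.
\end{proof}

\section{Isometric mutants}\label{sec:isom}

Let $\bar w$ denote the reverse of $w$. Each letter of $w$ is its own inverse, so there is an isometry $M(w)\to M(\bar w)$ that takes each $X_j$ to $X_{2n+1-j}$. It is given by $\kappa$ on the copies of $M_{T_0}$ and by the identity on the copies of $M_S$. Likewise, applying $\rho$ to $X_0$ or $X_{2n+1}$ multiplies the first or last letter by $\mu$ (compare \cite[Lemmas 5.8 and 5.9]{CD}). So the moves in Theorem \ref{list}(2) preserve the isometry type. The next result gives the converse.

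\begin{prop}\label{isometries}
If $M(w)$ and $M(w')$ are isometric, then $w$ and $w'$ are related by the moves of Theorem \ref{list}(2). Moreover, $M(w)$ has at most one nontrivial self-isometry, and any such isometry reverses orientation.
\end{prop}

\begin{proof}
An isometry $\phi\co M(w)\to M(w')$ makes a single lattice a group for both words. The two meridians at each parabolic fixed point are primitive, and they are parallel by Lemma \ref{parallel}. So $\phi$ takes meridians to meridians. By Proposition \ref{spheres}, each $\phi(F_j)$ is isotopic to one of the surfaces $F'_k\subset M(w')$. Both are totally geodesic of finite area, so they coincide. The same applies to $\phi^{-1}$. Thus $\phi$ takes pieces to pieces, preserving or reversing their order.

Replacing $w'$ by its reverse if necessary, assume that the order is preserved. By Lemma \ref{piece isometries}, $\phi$ is the identity on each copy of $M_{T_0}$, and is $1$ or $\rho$ on each copy of $M_S$. Comparing gluing maps gives $g_j'=g_j$ for $0<j<2n$, and $g_j'\in\{g_j,\mu g_j\}$ for $j\in\{0,2n\}$.

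In particular, an order-preserving self-isometry of $M(w)$ is the identity on $X_1$, and so is trivial. There is therefore at most one order-reversing self-isometry. It maps $X_n$ to $X_{n+1}$ by $\kappa$, so it acts on $F_n$ as $g_n$. It thus preserves the orientation of $F_n$ and exchanges its sides, which means that it reverses the orientation of $M(w)$.
\end{proof}

\section{Commensurable mutants}\label{sec:pure}

For mutations along the spheres $S^{(i)}$, the commensurability statement below is \cite[Prop.~6.4]{CD}. We give a direct argument that covers all the $\Sigma_j$.

\begin{prop}\label{pure}
If $w\in V^{2n+1}$ is pure, then $M(w)$ is commensurable with $M_n$, has integral traces, and has hidden symmetries.
\end{prop}

\begin{proof}
Each $g_j$ preserves $\Delta$, so the polyhedra of the pieces lift to a face-to-face tiling of $\HH$. Label a tile $j$ if it lies over $X_j$, and give each of its faces the label of the tile on the other side. A tile labeled $0$ is an octahedron with faces labeled alternately $0$ and $1$. One labeled $2n+1$ has faces labeled alternately $2n+1$ and $2n$. A tile with any other label $j$ is a cuboctahedron. Its squares are labeled $j$, and the two triangles at each vertex are labeled $j-1$ and $j+1$. In each case the face labels are determined by the label of the tile and that of one triangular face.

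A labeled tile $\calp$ determines its labeled neighbor $\calp'$ across a face $Y$, by a rule that does not depend on $w$. Indeed, the label of $Y$ gives the label and shape of $\calp'$, and then $Y$ gives its position. If $Y$ is a triangle, its label as a face of $\calp'$ is the label of $\calp$. If $Y$ is a square, the triangles of $\calp$ and $\calp'$ along an edge of $Y$ lie in one wall and have the same label.

It follows that an isometry matching one labeled tile for $w$ with one for the trivial word matches the entire tilings. The symmetry group of the tiling is discrete, and it contains groups for both words. These are lattices, so they have finite index in it. Hence $M(w)$ is commensurable with $M_n$. It has integral traces because $M_n$ does \cite[Prop.~4.2]{CD} and this property is a commensurability invariant \cite[\S 5.2]{MR}.

An order-three rotation of an octahedral tile preserves its labels. It therefore preserves the tiling and commensurates the group $\Gamma$ for $w$. It does not normalize $\Gamma$, since $\Gamma$ is torsion-free and has index at most two in its normalizer by Proposition \ref{isometries}.
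\end{proof}

\section{Incommensurable mutants}\label{sec:mixed}

For a mixed word, the spacing of the $S$-chambers reveals which of their cusps are short and which are long. This is enough to recover the group.

\begin{prop}\label{rigid}
Let $\Gamma$ and $\Gamma'$ be groups for words $w$ and $w'$, such that $\Gamma\cap\Gamma'$ has finite index in both. If $w$ is mixed then $\Gamma=\Gamma'$.
\end{prop}

\begin{proof}
Let $C$ be an $S$-chamber and $\xi\in\partial_\infty C$ a parabolic fixed point, placed at $\infty$. Let $R(C,\xi)$ be the Euclidean distance from the slab of $C$ to the nearest slab of another $S$-chamber, divided by the thickness of the slab of $C$. By Proposition \ref{chambers}, this ratio is the same whether it is computed for $\Gamma$ or for $\Gamma'$.

We compute it for $\Gamma$. Let $C$ cover $X_k$, where $k\in\{0,2n+1\}$, and put
\[ q_k=\#\{\,j \mid 1\leq j\leq 2n,\ \epsilon_j\neq\epsilon_k\,\}. \]
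By Lemma \ref{cusps},
\begin{equation}\label{ratio}
R(C,\xi)=\sqrt2\,\sum_{j=1}^{2n}\frac{\lambda_j}{\lambda_k}=
\begin{cases}
\sqrt2\,\bigl(2n-\tfrac45q_k\bigr)&\text{if $\xi$ lies over the short cusp of $X_k$,}\\[2pt]
\sqrt2\,\bigl(2n+4q_k\bigr)&\text{if $\xi$ lies over the long cusp of $X_k$.}
\end{cases}
\end{equation}
Since $w$ is mixed, we may choose $k$ with $q_k>0$. For if $q_0=0$, then $\epsilon_0=\dots=\epsilon_{2n}\neq\epsilon_{2n+1}$, and so $q_{2n+1}=2n$.

For any chamber $C$ over this $X_k$, the function $R(C,\cdot)$ takes two distinct values, the smaller one exactly at the points that are short for $\Gamma$. Formula (\ref{ratio}) also holds for $\Gamma'$, with its own $n$ and $q_k$. As the function is not constant, the smaller value is also taken exactly at the points that are short for $\Gamma'$. So the two groups agree about which parabolic fixed points of $C$ are short.

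For either group, the meridians at $\xi$ are the two translations parallel to the slab of $C$ whose length is its thickness if $\xi$ is short, and five times its thickness if $\xi$ is long. Hence $\Gamma$ and $\Gamma'$ have the same meridians at $\xi$. Both cusps of $M(w)$ meet $X_k$, so every parabolic fixed point is an ideal point of some such $C$. The two groups therefore have the same set of meridians. By the Wirtinger presentation, each is generated by this set.
\end{proof}

It remains to extend the trace computation of \cite[Prop.~7.1]{CD} to all mixed words.

\begin{lemma}\label{nonintegral}
If $w$ is mixed then $M(w)$ has a nonintegral trace.
\end{lemma}

\begin{proof}
Suppose that $g_j\in\{\nu,\mu\nu\}$, and let $\sfm=\sfm_2$ or $\sfm_1\sfm_2$ accordingly. Choose a group $\Gamma$ for $w$ in which $\calh$ is a wall that covers $F_j$ via $\calh\to F$ and $\iota_+$. The two adjacent chambers have stabilizers $A$ and $\sfm B\sfm^{-1}$, where each of $A$ and $B$ is $\Gamma_S$, $\Gamma_{T_0}$, or the complex conjugate of one of these. At least one of the chambers is a $T$-chamber. Modulo $5$, conjugation by $\sfm_1$ changes the upper right entry of an integral matrix only by a sign.

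By Proposition \ref{facts}(2), a conjugate of $\Gamma$ thus contains elements
\[ \begin{pmatrix}a&b\\c&d\end{pmatrix}\qquad\text{and}\qquad
\sfm_2\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}\sfm_2^{-1}=\begin{pmatrix}d'&-5c'\\-b'/5&a'\end{pmatrix}, \]
where all eight letters denote algebraic integers. Up to sign, each of $b$ and $b'$ is congruent modulo $5$ to $2\pm i$ or to $1\pm2i\sqrt2$, and at least one is of the second kind. The product of the two elements has trace $ad'+da'-5cc'-bb'/5$. This differs by an algebraic integer from a number $z$ with $z\bar z\in\{45/25,\,81/25\}$, so it is not an algebraic integer.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{list}]
Parts (1) and (2) of Theorem \ref{list} were proved in Sections \ref{sec:conway} and \ref{sec:isom}. By Proposition \ref{pure} and Lemma \ref{nonintegral}, $M(w)$ has integral traces exactly when $w$ is pure, and in that case it has hidden symmetries.

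If $w$ and $w'$ are both pure, then $M(w)$ and $M(w')$ are commensurable with $M_n$ and $M_{n'}$, respectively. They are thus commensurable exactly when $n=n'$, by \cite[Theorem 1]{CD}. If one of the words is mixed and the manifolds are commensurable, then they are isometric by Proposition \ref{rigid}.

Now let $\Gamma$ be a group for a mixed word $w$, and let $\mathsf{x}$ lie in its commensurator. Then $\mathsf{x}\Gamma\mathsf{x}^{-1}$ is also a group for $w$, so it equals $\Gamma$ by Proposition \ref{rigid}. Hence $M(w)$ has no hidden symmetries. By Proposition \ref{isometries}, the orientation-preserving subgroup of the commensurator is $\Gamma$ itself. Every lattice in $\PSL(\C)$ that shares a finite-index subgroup with $\Gamma$ lies in this subgroup. This proves the last assertion of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Call a word \emph{reduced} if its first and last letters lie in $\{1,\nu\}$. By Theorem \ref{list}, isometry classes correspond to reduced words up to reversal. By Theorem \ref{main}, the pure ones make up one commensurability class, and each mixed one lies in a class of its own.

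For $I\in\{0,2\}^{n+1}$, the word for $M_I$ has $g_{2i}\in\{1,\nu\}$ given by the $i$th entry of $I$, and all other letters trivial. It is reduced, and it is mixed unless $I=0$. Of the $2^{n+1}$ sequences $I$, exactly $2^{\lfloor n/2\rfloor+1}$ are palindromes. This gives (1).

There are $2^{4n}$ reduced words, of which $2^{2n+1}$ are palindromes. So there are $2^{4n-1}+2^{2n}$ isometry classes. There are $2^{2n-1}$ pure reduced words, of which $2^n$ are palindromes. So $2^{2n-2}+2^{n-1}$ of the isometry classes merge into a single commensurability class. This gives (2).

For (3), consider the reduced words for which $\epsilon_{2n+1}=1$ and exactly $n$ of $\epsilon_1,\dots,\epsilon_{2n}$ equal $1$. The parities determine each letter up to multiplication by $\mu$, so there are $2^{2n-1}\binom{2n}{n}$ such words. They are mixed, so they represent at least half that many commensurability classes. By (\ref{height}), both cusps of each have parameter $\tau+ih$ with $\tau\in\frac15\Z$ and $h=\frac65(1+2n\sqrt2)$. The cusps of $M_n$ also have rational $\tau$, and their values of $h$ are $2(1+2n\sqrt2)$ and $\frac25(1+2n\sqrt2)$. All of these parameters are $\mathrm{PGL}_2(\Q)$-equivalent. Finally, for fixed $h$ the similarity class of the torus depends only on $\pm\tau$ modulo $\Z$. This leaves at most three possibilities for each cusp, and at most six for the unordered pair.
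\end{proof}

\appendix

\section{Proof of Lemma \ref{inessential}}\label{appendix}

Let $L$ be hyperbolic, and let $\Sigma$ be a Conway sphere bounding a ball $B$ that contains a compressing disk for $\Sigma-L$. Any sphere transverse to $L$ meets it an even number of times, so the disk splits $B$ into balls $B_1$ and $B_2$ whose boundaries each meet $L$ twice. Call a ball \emph{trivial} if it meets the link in a single unknotted arc. The exterior of $L$ contains no essential annulus, so each $\partial B_i$ bounds a trivial ball on one side.

If $B_1$ and $B_2$ are both trivial, then $(B,B\cap L)$ is a trivial two-string tangle. The three half-turn symmetries of the standard model of this tangle induce the three mutations of its boundary. So mutation does not change $L$.

Otherwise we may assume that the ball complementary to $B_1$ is trivial. Push $B_1$ into the interior of $B$, and let $U$ be obtained from $L$ by replacing $B_1\cap L$ with an unknotted arc. Then $U$ is the unknot, so $B_2$ is trivial and $(B,B\cap U)$ is a trivial tangle. As above, the mutant $U'$ of $U$ is again the unknot. The ball complementary to $B_1$ is therefore trivial for $U'$. Restoring $B_1\cap L$, we see that both $L$ and its mutant are the union of $(B_1,B_1\cap L)$ with a trivial ball. Every homeomorphism of a twice-marked sphere extends over a trivial ball by coning, so the two links are equivalent.\qed

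\end{document}
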